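\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}

\title{Brill--Noether Existence on Graphs of Genus Seven\\[.05in]
\large Existence de Brill--Noether sur les Graphes de Genre Sept}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Baker's Brill--Noether existence conjecture for all finite graphs of genus at most seven. We also prove his gonality conjecture, in every genus, for graphs without three disjoint cycles. Both results come from a descent theorem, which moves a pencil on a metric graph to a divisor of positive rank and of the same degree supported on the vertices. In genus seven it is applied to a pencil with odd denominators, whose existence follows from the parity of an intersection number.

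\medskip
\noindent{\bf R\'esum\'e.}
Nous d\'emontrons la conjecture d'existence de Brill--Noether de Baker pour tous les graphes finis de genre au plus sept, ainsi que sa conjecture de gonalit\'e, en tout genre, pour les graphes sans trois cycles disjoints. Ces r\'esultats d\'ecoulent d'un th\'eor\`eme de descente qui transforme un pinceau sur un graphe m\'etrique en un diviseur de rang au moins un, de m\^eme degr\'e, port\'e par les sommets. En genre sept, on l'applique \`a un pinceau \`a d\'enominateurs impairs, fourni par la parit\'e d'un nombre d'intersection.

\medskip
\noindent{\it Keywords:} gonality, Baker--Norine rank, tropical curve, Jacobian, descent.
\end{abstract}

\section{Introduction}

This note concerns the existence of special divisors on a finite graph $G$ of genus $g$. Baker conjectured that $G$ carries a divisor of degree $d$ and rank at least $r$ whenever
\[
\rho(g,r,d)=g-(r+1)(g-d+r)\geq 0,
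\]
and in particular that its gonality is at most $\lceil g/2\rceil+1$ (\cite{B}, Conjectures 3.9(1) and 3.10(1)). He obtained such divisors on a subdivision of $G$, by specialization from an algebraic curve. The difficulty is to return to $G$ itself, since subdividing can lower the gonality \cite{DSW}. Atanasov and Ranganathan \cite{AR} proved the conjecture for $g\leq5$ by an analysis of the topological types. It is also known for some families, such as cactus graphs and complete graphs; see \cite{M} for a recent account and for asymptotic results on expanders.

We show in Theorem \ref{thm:seven} that the conjecture holds for every graph of genus at most seven, and all $r$ and $d$. Theorem \ref{thm:cycles} gives the gonality bound in arbitrary genus when $G$ does not contain three disjoint cycles. This covers all subdivisions of wheels, and all graphs that become forests after the removal of two vertices. The general conjecture is not settled here.

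No enumeration of graphs is needed. We start from a pencil on the metric graph, parametrized by a tree. We isolate a subtree, the core, and show in Theorem \ref{thm:cover} that the pencil keeps positive rank under any deformation which can be followed by the members at the leaves of the core. When the core has few leaves, we find an integral deformation by rounding distances in the tree. When it has many, the leaves produce disjoint cycles of $G$ on which the class is already integral. In genus seven, contracting these cycles leaves a plane graph with at most four faces, on which we round directly. Each procedure can fail only at half-integers, and a parity argument provides a pencil with odd denominators.

\subsection{Notations}

The graph $G=(V,E)$ is finite, connected and loopless, with multiple edges allowed. Cycles are simple, and disjoint means vertex-disjoint. We write $\gon(G)$ for the least degree of a divisor of positive rank in the sense of \cite{BN}. Let $\Gamma$ be the metric graph in which each edge has length $1$. For a rational function $f$ on $\Gamma$, that is, a continuous piecewise affine function with integer slopes, the coefficient of $\dv f$ at $x$ is the sum of the outgoing slopes at $x$. The points of an effective divisor, counted with multiplicity, are its {\em chips}. A chip is {\em inner} if it is not at a vertex. A divisor supported on $V$ has the same rank on $G$ and on $\Gamma$ (\cite{HKN}, \cite{L}).

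Orient the edges and identify each one with $[0,1]$. For a divisor $D$ on $\Gamma$ and $e\in E$, put
\[
n_e(D)=\sum_x D(x),\qquad t_e(D)=\sum_x D(x)\,x,
\]
where $x$ runs through the interior $(0,1)$ of $e$. Let $\delta:\R^V\to\R^E$ be the coboundary. Integration of slopes along an edge gives
\begin{equation}\label{eq:cong}
\dv f=A-B\quad\Longrightarrow\quad \delta f\equiv t(B)-t(A) \pmod{\Z^E}.
\end{equation}
Hence the image $\chi(D)$ of $t(D)$ in $H^1(G,\R/\Z)$ depends only on the class of $D$. The Abel--Jacobi theorem \cite{MZ} provides a homomorphism $\alpha:H^1(G,\R)\to\Pic^0(\Gamma)$ such that moving a chip by $s$ along $e$ adds $\alpha(s[e])$ to the class. If $\xi\in H^1(G,\R)$ lifts $-\chi(D)$, then $[D]+\alpha(\xi)$ contains a divisor supported on $V$.

For $D$ effective we define
\[
P(D)=\{[a]\in H^1(G,\R)\mid a\in\R^E,\ \ 0\leq t_e(D)+a_e\leq n_e(D)\ \text{ for all } e\in E\}.
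\]
These are the displacements obtained by moving each inner chip of $D$ within its closed edge.

\section{Pencils with odd denominators}

For points $y,z$ of a metric tree $T$, let $h_{yz}(p)$ be the distance from $y$ to the projection of $p$ on the segment $[y,z]$. The next definition retains what we need from the theory of tropical morphisms to trees (cf.\ \cite{ABBR}, \cite{CD}, \cite{DV}).

\begin{definition}\label{def:pencil}
A {\em pencil} of degree $d$ consists of a continuous surjection $\phi$ from $\Gamma$ to a finite metric tree $T$, and effective divisors $D_y$ of degree $d$ on $\Gamma$, for $y\in T$, such that:

$(a)$ each $f_{yz}=h_{yz}\circ\phi$ is a rational function, and $\dv f_{yz}=D_y-D_z$;

$(b)$ $D_{\phi(v)}(v)\geq1$ for every $v\in V$.

\noindent
We write $\chi=\chi(D_y)$. A {\em median} is a point of $T$ which is the median of three points of $\phi(V)$, not necessarily distinct. The pencil is {\em odd} if $\chi$ has finite odd order and all distances between medians are rational numbers with odd denominator.
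\end{definition}

\begin{proposition}\label{prop:exist}
Let $g\geq2$. There is a pencil of degree at most $\lceil g/2\rceil+1$. If $\lfloor g/2\rfloor+1$ is a power of $2$, there is an odd one.
\end{proposition}

\begin{proof}
Let $K=\C((\tau))$. By Conrad's appendix to \cite{B}, there is a smooth curve $X$ of genus $g$ over $K$ with a regular semistable model whose special fibre has smooth rational components and dual graph $G$. By Hensel's lemma $X$ has a $K$-point, so Poincar\'e bundles and a theta divisor are defined over $K$.

Put $k=\lfloor g/2\rfloor$ and $d=g-k+1$. The scheme $W^1_d(X)$ is a degeneracy locus over $K$. It therefore carries a cycle class of dimension $g-2k$, defined over $K$, whose image in $\Pic^d(X)$ is numerically $\theta^{2k}/(k!\,(k+1)!)$ (\cite{F}, Theorem 14.4; \cite{ACGH}, Chapter VII). Intersecting with $\theta$ when $g$ is odd, we obtain a zero-cycle on $W^1_d(X)$ of degree
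\begin{equation}\label{eq:count}
\frac{g!}{k!\,(k+1)!}.
\end{equation}
This is an odd multiple of the $k$-th Catalan number, so it is odd exactly when $k+1$ is a power of $2$. Thus $W^1_d(X)$ has a point over $K'=\C((\tau^{1/n}))$ for some $n$, and in that case $n$ can be taken odd. We get a nonconstant $F\in K'(X)$ of degree at most $d$.

We now work over the completed algebraic closure of $K$, with $\log|\tau|=-1$. The graph $\Gamma$ is a skeleton of the Berkovich curve, and $F$ maps it onto a finite subtree $T$ of the Berkovich line \cite{ABBR}. Let $\phi$ be this map. Each $y\in T$ is represented by a disc $|Z-a|\leq R$ with $R>0$. Let $D_\infty$ be the retraction to $\Gamma$ of the polar divisor of $F$, and set
\[
u_y=\max(\log|F-a|,\ \log R),\qquad D_y=D_\infty+\dv u_y .
\]
By the slope formula (\cite{BPR}, Theorem 5.15), $D_\infty+\dv\log|F-a|$ is the retraction of the divisor of zeros of $F-a$. Both it and $D_\infty$ are effective, hence so is $D_y$. On the Berkovich line, the difference of the functions defining $u_y$ and $u_z$ has slope $1$ along $[y,z]$ and is locally constant elsewhere. So $u_y-u_z-f_{yz}$ is constant, which gives $(a)$.

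A vertex $v$ defines an absolute value on $K'(X)$ with the same value group as $K'$. Since $K'$ is complete and discretely valued, some $a\in K'$ minimizes $|F-a|_v$. Choose $c\in K'$ with $|c|=|F-a|_v$. By minimality, the reduction of $(F-a)/c$ on the component $v$ is nonconstant. So $y=\phi(v)$ is the disc $|Z-a|\leq|c|$, and all outgoing slopes of $u_y$ at $v$ are nonnegative. The reduction has a pole. If the pole is at a node, one of these slopes is positive, and otherwise $D_\infty(v)\geq1$. This proves $(b)$.

Discs with centre in $K'$ and radius in $|K'^\times|$ are stable under medians, and their mutual distances lie in $\frac1n\Z$. The $\ell$ conjugates of a closed point of degree $\ell$ over $K'$ retract to a single point of $\Gamma$, with coordinate in $\frac1{\ell n}\Z$. Therefore $n\chi(D_\infty)=0$, and the pencil is odd when $n$ is odd.
\end{proof}

The parity of the Catalan numbers is used in the same way in \cite{CM}, to produce real pencils on real curves.

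\section{The core of a pencil}

Fix a pencil. A {\em branch} with foot $y$ is a connected component $\mathcal B$ of $T\setminus\{y\}$. Put $U=\phi^{-1}(\mathcal B)$. Property $(a)$ has two consequences:
\begin{gather}
D_z|_U=D_y|_U\quad\text{for all } z\notin\mathcal B,\label{eq:wait}\\
D_y(x)\geq\#\{\text{directions at $x$ entering } U\}\quad\text{for all }x\in\partial U.\label{eq:legs}
\end{gather}
Indeed, for $z\notin\mathcal B$ the function $f_{yz}$ vanishes on $U$. For $z\in\mathcal B$ it is nonnegative, vanishes on $\partial U$, and has positive slope in each direction entering $U$.

\begin{definition}
The branch $\mathcal B$ is {\em essential} if $U$ contains a cycle which carries no inner chip of $D_y$. A nonempty closed connected subset $S\subset T$ is {\em sufficient} if no component of $T\setminus S$ is essential. A {\em core} is a minimal sufficient subtree.
\end{definition}

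By \eqref{eq:wait}, a cycle which makes one branch essential does the same for any larger branch, and for any smaller branch which still contains its image. So a subtree containing a sufficient one is sufficient. Since the image of a cycle is compact, the intersection of a chain of sufficient subtrees is also sufficient. As $T$ is sufficient, cores exist. We regard a subtree reduced to a point as having one leaf.

\begin{lemma}\label{lem:leaves}
Let $S$ be a core with leaves $y_1,\dots,y_m$, where $m\geq2$, and let $\pi:T\to S$ be the retraction. There are disjoint cycles $C_1,\dots,C_m$ of $G$ such that $\pi\phi(C_i)=\{y_i\}$ and $C_i$ carries no inner chip of $D_{y_j}$ for $j\neq i$.
\end{lemma}

\begin{proof}
For $z\in S\setminus\{y_i\}$ close to $y_i$, the subtree $S\setminus[y_i,z)$ is not sufficient. Hence the branch with foot $z$ which contains $y_i$ is essential. There are finitely many cycles, so a single cycle $C_i$ serves for points $z$ arbitrarily close to $y_i$. The intersection of the corresponding branches is $\pi^{-1}(y_i)$, so $\pi\phi(C_i)=\{y_i\}$ and the $C_i$ are disjoint. The last assertion follows from \eqref{eq:wait}.
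\end{proof}

\begin{definition}
A {\em rounding} of a sufficient subtree with leaves $y_1,\dots,y_m$ is an element of $\bigcap_i P(D_{y_i})$ which lifts $-\chi$.
\end{definition}

\begin{theorem}\label{thm:cover}
If a pencil of degree $d$ has a sufficient subtree which admits a rounding, then $\gon(G)\leq d$.
\end{theorem}

The proof uses the following lemma, a variant of Dhar's burning argument (cf.\ \cite{L}).

\begin{lemma}\label{lem:burn}
Let $D$ be effective, and let $\Omega\subset\Gamma$ be open and connected, with finite boundary and without cycles. Call $x\in\partial\Omega$ {\em full} if $D(x)$ is at least the number of directions at $x$ entering $\Omega$. Assume that there is a full point, and that every other point of $\partial\Omega$ carries an inner chip of $D$. Then $D-v$ is equivalent to an effective divisor for each vertex $v\in\Omega$.
\end{lemma}

\begin{proof}
We argue by induction on the number of vertices in $\Omega$. From each full point, move one chip along each direction entering $\Omega$. Move all of them at the same speed, and stop when one of them first reaches a vertex. This is a linear equivalence, because the union of $\Omega$ and its non-full boundary points is an open set whose boundary consists of the full points.

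If $v$ has been reached we are done. Otherwise remove from $\Omega$ the new positions of the moved chips, and let $\Omega'$ be the component containing $v$. It has fewer vertices than $\Omega$. Its boundary consists of new positions, of which there is at least one, and of former non-full points, which have kept their chip. As $\Omega$ has no cycle, only one direction at a new position can enter $\Omega'$. So the new positions on $\partial\Omega'$ are full, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $\xi$ be a rounding of $S$. The class $[D_y]+\alpha(\xi)$ contains a divisor supported on $V$. So it suffices to show that $[D_y-v]+\alpha(\xi)$ is effective for each $v\in V$. The effective classes of degree $d-1$ form a compact set, so we may replace $\xi$ by $s\xi$ with $0\leq s<1$.

Let $y$ be the retraction of $\phi(v)$ to $S$, and choose leaves with $y\in[y_i,y_j]$. Put $A=D_{y_i}$, $B=D_{y_j}$ and $f=f_{y_iy_j}$. Then
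\[
\dv f=A-B,\qquad D_y=A-\dv\min(f,f(v)).
\]
Represent $\xi$ by cochains $a$ and $b$ as in the definitions of $P(A)$ and $P(B)$, and write $b-a=\delta h$. Move the inner chips of $A$ and $B$ linearly in $s$, with total displacements $sa_e$ and $sb_e$ on $e$, so that they remain inner for $s<1$. We obtain effective divisors $A_s$, $B_s$ in the class $[D_y]+\alpha(s\xi)$.

On each edge, consider the function with the same initial slope as $f$ and with bends given by $A_s-B_s$. Its increment exceeds that of $f$ by $s(b_e-a_e)$. These functions therefore assemble into a rational function $f_s$, equal to $f+sh$ on $V$. It has the same slopes as $f$ at both ends of every edge, and $\dv f_s=A_s-B_s$. Set
\[
D'=A_s-\dv\min(f_s,f_s(v)).
\]
This divisor agrees with $A_s$ where $f_s>f_s(v)$ and with $B_s$ where $f_s<f_s(v)$. It dominates both where $f_s=f_s(v)$. In particular it is effective. Since the slopes at the vertices have not changed,
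\begin{equation}\label{eq:same}
D'(x)=D_y(x)\quad\text{for every $x\in V$ with $f(x)=f(v)$ and $f_s(x)=f_s(v)$.}
\end{equation}
If $\phi(v)=y$, then $D'(v)\geq1$ by $(b)$, and we are done.

Otherwise $v\in U=\phi^{-1}(\mathcal B)$, where $\mathcal B$ is a component of $T\setminus S$ with foot $y$. On $U$ the function $f$ is constant and $A=B=D_y$. The edges which are contained in $U$ and carry no inner chip of $D_y$ form a forest, because $\mathcal B$ is not essential. Let $W$ be the component of $v$ in this forest, possibly reduced to $v$. The function $f_s$ is constant on $W$.

Let $w$ be a vertex of $W$ and $e=ww'$ an edge outside $W$. The slope of $f_s$ at $w$ along $e$ is zero. We define a segment $[w,x)\subset e$ as follows.

\smallskip
$(1)$ If $e$ carries an inner chip of $A_s+B_s$, let $x$ be the one nearest to $w$. Then $f_s$ is constant on $[w,x]$, so $D'(x)\geq1$.

$(2)$ Otherwise let $x=w'$. Both $f$ and $f_s$ are constant on $e$, and $D_y$ has no inner chip on $e$. As $e$ is outside $W$, it is not contained in $U$, and \eqref{eq:legs} shows that $w'$ is its only point outside $U$. By \eqref{eq:same} and \eqref{eq:legs}, $D'(x)$ is at least the number of directions at $x$ entering $U$.

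\smallskip
Let $\Omega$ be the union of $W$ and all these segments. It is open, connected and without cycles. With respect to $D'$, its boundary points of type $(2)$ are full, and those of type $(1)$ carry an inner chip.

It remains to find a full point. Suppose there is none. Then every boundary point is of type $(1)$, is reached from both sides, and carries exactly one chip. It follows that $\overline\Omega=\Gamma$, that $V\subset W$, and that $f_s$ is constant, so that $D'=A_s$. Hence $A$ has at most one inner chip on each edge. The same holds for $D_y$, since $f$ is constant near every vertex. By \eqref{eq:legs}, an edge which has both ends in $U$ and is not contained in $U$ carries at least two inner chips of $D_y$. So $U=\Gamma$, contrary to the surjectivity of $\phi$. Lemma \ref{lem:burn} now applies to $D'$ and $v$.
\end{proof}

\section{Two constructions of roundings}

\subsection{Rounding in the tree}

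Let $S$ be a sufficient subtree with leaves $y_1,\dots,y_m$, and let $\psi:\Gamma\to S$ be $\phi$ followed by the retraction. Take $y_1$ as a root. Write $p\preceq q$ if $p\in[y_1,q]$, write $p\wedge q$ for the meet in this order, and $|p|$ for the distance from $y_1$ to $p$. Then $f_i=f_{y_1y_i}$ is given by $f_i(x)=|\psi(x)\wedge y_i|$.

An edge $uw$ of $G$ is {\em bent} if $\psi(u)$ and $\psi(w)$ are incomparable. In that case $\psi(u)\wedge\psi(w)$ is a branch point of $S$, which we call the {\em corner} of the edge.

\begin{lemma}\label{lem:bent}
Every bent edge carries an inner chip of $D_{y_1}$.
\end{lemma}

\begin{proof}
Let $uw$ be bent, and choose a leaf $y_i\succeq\psi(w)$. Since $\psi(u)\notin[y_1,y_i]$, the function $f_i$ is constant near $u$, while $f_i(w)>f_i(u)$. So its slope increases at some interior point $x$ of the edge, and $D_{y_1}(x)\geq(\dv f_i)(x)>0$.
\end{proof}

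\begin{proposition}\label{prop:tree}
The subtree $S$ admits a rounding in each of the following cases.

$(i)$ No edge is bent.

$(ii)$ The pencil is odd, the leaves of $S$ lie in $\phi(V)$, and all bent edges have the same corner.
\end{proposition}

\begin{proof}
We first choose $\beta\in\R$ such that $f_i(v)-\beta\notin\frac12+\Z$ for all $i$ and all $v\in V$. If no edge is bent, a generic $\beta$ will do. Otherwise we are in case $(ii)$, and we take $\beta=|q|$, where $q$ is the common corner. Then $\beta$ and the $f_i(v)$ are distances between medians, so they have odd denominators.

For $s-\beta\notin\frac12+\Z$, let $\eta(s)\in(-\frac12,\frac12)$ be defined by $s+\eta(s)\in\beta+\Z$. Put $h_i=\eta\circ f_i\in\R^V$, so that $\delta(f_i+h_i)\in\Z^E$. We claim that, for each edge $e=uw$, the numbers $h_i(w)-h_i(u)$, for $1\leq i\leq m$, lie in an open interval of length $1$.

Suppose that $e$ is not bent, say $\psi(u)\preceq\psi(w)$. For each $i$, either $f_i(u)=|\psi(u)|$ or $f_i(u)=f_i(w)$. So all these numbers lie in $(-\frac12,\frac12)-\eta(|\psi(u)|)$. Suppose that $e$ is bent. For each $i$, either $f_i(u)=f_i(w)$ or one of these two values equals $\beta$. Since $\eta(\beta)=0$, all the numbers lie in $(-\frac12,\frac12)$. This proves the claim.

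We can therefore choose $c_e\in -t_e(D_{y_1})+\Z$ with $|c_e+(\delta h_i)_e|<1$ for all $i$. Put $a^i=c+\delta h_i$. By \eqref{eq:cong},
\[
t(D_{y_i})+a^i\equiv t(D_{y_1})+c+\delta(f_i+h_i)\equiv0\pmod{\Z^E}.
\]
Thus $t_e(D_{y_i})+a^i_e$ is an integer at distance less than $1$ from $t_e(D_{y_i})\in[0,n_e(D_{y_i})]$, and it lies in the same interval. The class $[c]=[a^i]$ is a rounding.
\end{proof}

\subsection{Rounding in a planar quotient}

\begin{lemma}\label{lem:planar}
Let $Q$ be a connected graph of genus $h\leq3$, and let $\omega\in H^1(Q,\R/\Z)$ have odd order. Then $\omega$ has a lift $\xi\in H^1(Q,\R)$ with $|\xi(C)|<1$ for every oriented cycle $C$ of $Q$.
\end{lemma}

\begin{proof}
The graphs $K_{3,3}$ and $K_5$ have genus $4$ and $6$, so $Q$ is planar. The boundaries $\partial_0,\dots,\partial_h$ of the faces generate $H_1(Q,\Z)$ with the single relation $\sum\partial_j=0$. Every oriented cycle is the sum of a subset of them.

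Let $s_j\in[0,1)$ represent $\omega(\partial_j)$. The sum $k=\sum s_j$ is an integer between $0$ and $h$. Subtract $1$ from the $k$ largest $s_j$. The resulting numbers have sum zero, so they define a lift $\xi$. The sum of any subset of them is bounded in absolute value by the sum of the nonnegative ones. These are the $h+1-k$ smallest $s_j$, so their sum is at most $k(h+1-k)/(h+1)\leq1$. It equals $1$ only if $h=3$, $k=2$ and all $s_j=\frac12$, in which case $\omega$ has order $2$.
\end{proof}

\begin{proposition}\label{prop:quotient}
Let $S$ be a core of an odd pencil, with $m\geq2$ leaves, and let the $C_i$ be as in Lemma \ref{lem:leaves}. Assume that $g-m\leq3$, and that $D_{y_i}$ has at most three chips on $C_i$ for each $i$. Then $S$ admits a rounding.
\end{proposition}

\begin{proof}
Orient the edges of each $C_i$ cyclically. Choose a nonempty set $\Sigma_i$ of at most three edges of $C_i$ which contains every edge of $C_i$ carrying an inner chip of $D_{y_i}$. Deleting $\Sigma_i$ cuts $C_i$ into $|\Sigma_i|$ paths, some of which may be single vertices. Join a new vertex to one vertex of each of these paths. Doing this for all $i$ gives a connected graph $Q$, in which each $C_i$ has been replaced by a tree.

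Contracting these trees in $Q$, or the cycles $C_i$ in $G$, yields the same graph. So $Q$ has genus $g-m$, and for any group of coefficients $H^1(Q)$ is identified with the subgroup of $H^1(G)$ of classes vanishing on all $C_i$. An edge outside the $C_i$ has the same class in $G$ and in $Q$. Two distinct edges $e,e'\in\Sigma_i$ are adjacent to a common path, because $|\Sigma_i|\leq3$. Comparing the coboundaries, in $G$ and in $Q$, of the indicator function of that path, we see that $[e]-[e']$ is, up to sign, the class of the new edge attached to it.

By Lemma \ref{lem:leaves} we have $\chi(C_i)=0$ for all $i$, so $\chi\in H^1(Q,\R/\Z)$. Let $\xi$ be the lift of $-\chi$ given by Lemma \ref{lem:planar}. We fix $i$ and show that $\xi\in P(D_{y_i})$. Write $t=t(D_{y_i})$ and $n=n(D_{y_i})$, and consider the polytope
\[
\Pi=\Big\{a\in\R^E\ \Big|\ 0\leq t_e+a_e\leq n_e\ \text{ for all } e,\quad \sum_{e\in C_i}a_e=0\Big\}.
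\]
It contains $0$. Its elements vanish on $C_j$ for $j\neq i$, and on the edges of $C_i$ outside $\Sigma_i$. So its image $[\Pi]$ lies in $P(D_{y_i})\cap H^1(Q,\R)$. As $\sum_{e\in C_i}t_e$ is an integer, $t+a$ is integral at each vertex $a$ of $\Pi$, and then $[a]$ lifts $-\chi$. Each one-dimensional face of $\Pi$ is parallel to a coordinate vector $e$ outside the cycles $C_j$, or to a difference $e-e'$ with $e,e'\in\Sigma_i$. In either case its direction maps to a multiple of the class of an edge of $Q$.

Let $\gamma\in H_1(Q,\R)$ pair nontrivially with every nonzero edge class of $Q$, and let $a$ be a vertex of $\Pi$ at which $[a](\gamma)$ is maximal. Decompose the circulation $\gamma$ as $\sum\lambda_CC$, with $\lambda_C>0$ and with oriented cycles $C$ that traverse each of their edges in the direction of $\gamma$. Along each one-dimensional face leaving $a$, the pairing with $\gamma$ does not increase. By the agreement of signs, neither does the pairing with such a cycle $C$. So $a$ also maximizes the pairing with $C$, and in particular $[a](C)\geq0$.

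Now $\xi(C)-[a](C)$ is an integer and $\xi(C)<1$. Hence $\xi(C)\leq[a](C)$, and by summation $\xi(\gamma)\leq[a](\gamma)$. The classes $\gamma$ under consideration are dense, so no hyperplane strictly separates $\xi$ from $[\Pi]$. Thus $\xi\in[\Pi]\subset P(D_{y_i})$.
\end{proof}

\section{The descent theorem and Brill--Noether existence}

\begin{theorem}\label{thm:descent}
Consider a pencil of degree $d$, with a core having $m$ leaves. Then $\gon(G)\leq d$ in each of the following cases.

$(i)$ $m\leq2$.

$(ii)$ The pencil is odd and $m=3$.

$(iii)$ The pencil is odd, $d\leq5$ and $g\leq7$.
\end{theorem}

\begin{proof}
Let $S$ be the core. By Theorem \ref{thm:cover}, it suffices to find a rounding of some sufficient subtree. If $m\leq2$, then $S$ is totally ordered, no edge is bent, and Proposition \ref{prop:tree}$(i)$ applies.

Assume from now on that $m\geq3$ and that the pencil is odd. Take the cycles $C_i$ of Lemma \ref{lem:leaves}, choose a vertex $v_i\in C_i$, and let
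\[
S'=S\cup\bigcup_i\,[y_i,\phi(v_i)].
\]
This subtree is sufficient, and its leaves $\phi(v_i)$ lie in $\phi(V)$. It is obtained from $S$ by prolonging the leaves. So $S'$ rooted at $\phi(v_i)$ and $S$ rooted at $y_i$ have the same bent edges and the same corners. If $m=3$, there is only one branch point, and Proposition \ref{prop:tree}$(ii)$ applies to $S'$.

There remains case $(iii)$ with $m\geq4$. Suppose that, for some $i$, at most one chip of $D_{y_i}$ lies outside $C_i$, and take $y_i$ as the root. No edge of $C_i$ is bent, since $\psi(C_i)=\{y_i\}$. By Lemma \ref{lem:bent} there is at most one bent edge, and Proposition \ref{prop:tree}$(ii)$ applies to $S'$ again. Otherwise each $D_{y_i}$ has at most $d-2\leq3$ chips on $C_i$. Since $g-m\leq3$, Proposition \ref{prop:quotient} gives a rounding of $S$.
\end{proof}

\begin{theorem}\label{thm:seven}
Let $G$ have genus $g\leq7$, and let $r,d\geq0$ satisfy $\rho(g,r,d)\geq0$. Then $G$ has a divisor of degree $d$ and rank at least $r$. In particular every graph of genus seven has gonality at most five.
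\end{theorem}

\begin{proof}
For $g\leq5$ this is the theorem of \cite{AR}. Let $g$ be $6$ or $7$, so that $\lfloor g/2\rfloor+1=4$. Proposition \ref{prop:exist} gives an odd pencil of degree at most $\lceil g/2\rceil+1\leq5$. By Theorem \ref{thm:descent}$(iii)$ we have $\gon(G)\leq\lceil g/2\rceil+1$. After adding effective divisors, this settles the case $r=1$.

The case $r=0$ is trivial. For the others, put $s=g-d+r$ and use the Riemann--Roch theorem \cite{BN}. If $s\leq0$, every divisor of degree $d$ has rank at least $r$. If $s\geq1$, a divisor $D$ of degree $d$ has rank at least $r$ if and only if $K_G-D$ has rank at least $s-1$, and the two problems have the same number $\rho$. Since $(r+1)s\leq7$, one of $r$ and $s-1$ is at most $1$.
\end{proof}

\begin{theorem}\label{thm:cycles}
Let $G$ have arbitrary genus $g$. Then $\gon(G)\leq\lceil g/2\rceil+1$ in each of the following cases.

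$(i)$ $G$ does not contain three disjoint cycles.

$(ii)$ $G$ does not contain four disjoint cycles, and $\lfloor g/2\rfloor+1$ is a power of $2$.
\end{theorem}

\begin{proof}
For $g\leq1$ this follows from Riemann--Roch. Otherwise take the pencil of Proposition \ref{prop:exist}, chosen odd in case $(ii)$. By Lemma \ref{lem:leaves}, a core has at most two leaves in case $(i)$ and at most three in case $(ii)$. Apply Theorem \ref{thm:descent}.
\end{proof}

It is instructive to set these results beside those for metric graphs. There, the bound $\lceil g/2\rceil+1$ holds in all genera, and in even genus the morphisms to trees which attain it are counted by the Catalan numbers (\cite{B}, \cite{DV}, \cite{V}). Those theorems place no restriction on the denominators. The examples of \cite{DSW} show that a divisor of positive rank need not descend from $\Gamma$ to $G$, already when the denominator is $2$. Our argument avoids this denominator because the number \eqref{eq:count} equals $5$ in genus six and $35$ in genus seven. In genus eight it equals $14$, so Proposition \ref{prop:exist} no longer supplies an odd pencil. That case of the conjecture is left open.

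\end{document}
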